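\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate,1]{label=\textup{(\alph*)},leftmargin=*,itemsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\NS}{\mathrm{NS}}
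\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\Del}{\overline{\Delta}}
\newcommand{\ser}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}

\title[BG inequalities via noncommutative linear sections]
{Generalized Bogomolov--Gieseker inequalities\\ via noncommutative linear sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F08 (Primary); 14F17, 16K40 (Secondary)}
\keywords{Tilt-stability, Bogomolov--Gieseker inequalities, Malcev--Neumann series, Frobenius morphism}

\begin{document}

\begin{abstract}
We give a short proof of the inequality of Li, Liu, Perry and Zhao for the third Chern character of tilt-semistable objects, in every dimension $n\geq3$. The main step is a vanishing theorem on linear sections whose coefficients lie in a skew field. The proof uses neither Bridgeland stability conditions nor tilt-stability in positive characteristic.

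It also shows that the correction term can be dropped once the tilt parameter exceeds a bound that depends only on the polarized variety.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bayer, Macr\`i and Toda \cite{BMT} proposed to construct stability conditions on threefolds from tilt-stability. Their construction, developed further in \cite{BMS}, rests on a conjectural upper bound for $\ch_3$ of tilt-semistable objects. That bound fails on some threefolds \cite{Sch,MS}, and a version with a correction term was suggested in \cite{BMSZ}. Li, Liu, Perry and Zhao \cite{LLPZ} recently proved a corrected inequality on all smooth projective varieties of dimension at least three. They deduced results on Donaldson--Thomas invariants and on the genus of curves.

This paper gives a shorter and more elementary proof of their inequality, in a sharper form.

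\subsection{Main theorem}
Fix a smooth projective variety $X$ of dimension $n\geq3$ over a field $\kk$ of characteristic $0$, and an ample divisor $H$. For $B\in\NS(X)_\RR$ and $\alpha>0$, consider the following functions on $\Db(X)$:
\[
v_i^B\coloneqq H^{n-i}.(e^{-B}\ch)_i,\qquad
\Del_B\coloneqq (v_1^B)^2-2v_0^Bv_2^B,\qquad
\nu_{\alpha,B}\coloneqq\frac{v_2^B-\frac{\alpha^2}{2}v_0^B}{v_1^B}.
\]
Here $\nu_{\alpha,B}=+\infty$ if $v_1^B=0$. Semistability for $\nu_{\alpha,B}$ is taken in the tilted heart $\Coh^{H,B}(X)$, which is recalled in Section~\ref{sec:tilt}.

\begin{theorem}[{\cite[Theorem 1.1]{LLPZ}}]\label{thm:main}
For a suitable constant $\mathsf C=\mathsf C(X,H)>0$, the inequality
\begin{equation}\label{eq:quad}
\alpha^2\Del_B(E)+4v_2^B(E)^2-6v_1^B(E)\Bigl(v_3^B(E)-\mathsf C\sqrt{\Del_B(E)}\Bigr)\geq0
\end{equation}
holds for all $\alpha>0$, all $B\in\NS(X)_\RR$ and all $\nu_{\alpha,B}$-semistable $E\in\Coh^{H,B}(X)$.
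\end{theorem}

We prove the following statement, which gives Theorem~\ref{thm:main} with $\mathsf C=\alpha_0^2/3$. We write $x_+=\max\{x,0\}$.

\begin{theorem}\label{thm:sharp}
There is a number $\alpha_0=\alpha_0(X,H)>0$ such that, for all $\alpha$, $B$ and $E$ as above, \eqref{eq:quad} holds with $\mathsf C$ replaced by $\frac13(\alpha_0^2-\alpha^2)_+$.
\end{theorem}

In particular, the uncorrected inequality of \cite{BMT,BMS} holds for all $\alpha\geq\alpha_0$ and all $B$. We do not optimize $\alpha_0$, and we do not recover the particular value of $\mathsf C$ given in \cite[Remark 5.4]{LLPZ}.

\subsection{Outline of the proof}
Wall-crossing reduces the problem to objects $E$ of slope zero at a single value $\alpha=A$ (Proposition~\ref{prop:reduction}). For these we use Castelnuovo's method: we bound the Euler characteristic of $E$ on a three-dimensional linear section by adding up dimensions of cohomology groups on curve sections.

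For the sums to have bounded length, cohomology on the linear sections must vanish beyond a twist that does not depend on $E$. Ordinary sections are badly suited to this, since restriction can destroy semistability. We therefore cut by linear forms whose coefficients generate free groups. The resulting cohomology groups are vector spaces over a skew field, and they have the usual exact sequences and Euler characteristics. The Cayley graph of a free group has no cycles, and this forces the dualizing sheaves of our sections to be negative after a bounded twist (Lemma~\ref{lem:key}). Serre duality then gives the required vanishing (Theorem~\ref{thm:vanishing}).

Castelnuovo's count has an error proportional to the rank of $E$, which we remove by a Frobenius pullback in Section~\ref{sec:frobenius}. Tilt-semistability does not have to be carried to characteristic $p$. We only specialize the vanishing of finitely many cohomology groups and the slopes of two sheaves. The count itself is in Section~\ref{sec:proof}.

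Besides duality, Riemann--Roch and the standard properties of tilt-stability in characteristic $0$, we quote four classical results. These are the Malcev--Neumann theorem, openness of slope-semistability, the bound on the instability of the Frobenius pullback of a sheaf, and a lemma on Castelnuovo--Mumford regularity.

\begin{remark}
Several of these ideas have a history. Theorem~\ref{thm:vanishing} is modelled on Faltings's cohomological criterion for semistability on curves \cite{Fal}. For spaces of matrices it is well known that noncommuting generic coefficients detect semistability \cite{FR}. Lemma~\ref{lem:tree} is a form of the vanishing of $\mathrm{Tor}_1$ of a skew field with itself over a free group algebra, and we claim no novelty for it; see \cite{Lew,BD} for the free skew field and \cite{JL,Links} for related recent results. Frobenius pullback and Riemann--Roch were combined to bound Chern classes by Gieseker \cite{Gie}, and to bound $\ch_3$ by H.~Sun \cite{HSun}, following the use of multiplication maps in \cite{BMS,BMSZ}. Controlling Frobenius by regularity is due to Arapura \cite{Ara}.
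\end{remark}

\subsection{Notation}
We write $\cH^i(E)$ for the cohomology sheaves of a complex, and $v_i$ for $v_i^0$. Note that $v_0^B=v_0$. The slope of a sheaf is $\mu=v_1/v_0$, with $\mu=+\infty$ for torsion sheaves. Its extreme Harder--Narasimhan slopes are $\mu^\pm$, with $\mu^\pm(0)=\mp\infty$. For a divisor class we put $\mu(B)=B.H^{n-1}/H^n$.

Replacing $(H,\alpha,\alpha_0)$ by $(mH,\alpha/m,\alpha_0/m)$ does not affect Theorem~\ref{thm:sharp}, and neither does replacing $\kk$ by $\rH^0(X,\cO_X)$. So we assume from now on that $\cO_X(1)=\cO_X(H)$ is very ample and that $X$ is geometrically connected.

\subsection{Related work}
The proof in \cite{LLPZ} starts from stability conditions induced from powers of an elliptic curve \cite{Liu,Li,LLL}. It derives a weak inequality from them, using \cite{CF} for $n=3$ and a separate preprint for $n\geq4$. It then specializes tilt-semistable objects to characteristic $p$ by \cite{LM}, and estimates the tilt Harder--Narasimhan filtrations of their Frobenius pullbacks. None of these steps occurs here. Rekuski \cite{Rek} obtains a corrected inequality for large $\alpha$ on threefolds, also starting from \cite{CF}.

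For complex threefolds and $B\in B_0+\RR H$, with constants depending on a rational class $B_0$, the uncorrected inequality for large $\alpha$ appears in the OpenAI manuscript \cite{OAI}. That manuscript already uses the intermediate estimate \eqref{eq:fixed} and transports it across walls, as we do. It approaches \eqref{eq:fixed} through Langer's restriction inequality, Hermitian--Einstein metrics, a spectral estimate and a Frobenius limit. The new part of the present paper is the vanishing theorem of Section~\ref{sec:vanishing} and its use, which treat all dimensions at once.

\section{Tilt-stability and a reduction}\label{sec:tilt}

We recall what we need about tilt-stability and reduce Theorem~\ref{thm:sharp} to one value of $\alpha$.

\subsection{Tilt-stability}
For $b\in\RR$, the two subcategories
\begin{align*}
\D_b^{\leq0}&=\{M\mid \cH^i(M)=0\text{ for }i>0,\ \mu^-(\cH^0(M))>b\},\\
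\D_b^{\geq0}&=\{M\mid \cH^i(M)=0\text{ for }i<-1,\ \mu^+(\cH^{-1}(M))\leq b\}
\end{align*}
form a bounded t-structure on $\Db(X)$. We denote its heart by $\Coh^b(X)$ and set $\Coh^{H,B}(X)=\Coh^{\mu(B)}(X)$. On this heart $v_1^B\geq0$, and the numerator of $\nu_{\alpha,B}$ is nonnegative when $v_1^B=0$. An object $E$ of the heart is \emph{$\nu_{\alpha,B}$-semistable} if $\nu_{\alpha,B}(S)\leq\nu_{\alpha,B}(E/S)$ for all $0\neq S\subsetneq E$. The function $\Del_B$ is unchanged when a multiple of $H$ is added to $B$.

The following facts are standard \cite[Theorem 3.5, Lemma 4.3, Appendix B]{BMS}. They rest on the classical Bogomolov--Gieseker inequality, and hold in any dimension over any field of characteristic $0$; see also \cite{LM}.

\begin{proposition}\label{prop:standard}
Let $E$ be $\nu_{\alpha,B}$-semistable of slope $\nu$.
\begin{enumerate}
\item We have $\Del_B(E)\geq0$.
\item If $\nu<+\infty$, then $E$ lies in $\Coh^{H,B+\beta H}(X)$ and is $\nu_{\alpha',B+\beta H}$-semistable of slope $\nu-\beta$ whenever $\alpha'>0$ and $\alpha'^2+(\beta-\nu)^2=\alpha^2+\nu^2$.
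\item In the region $\{(\alpha',\beta)\mid\alpha'>0,\ v_1^{B+\beta H}(E)>0\}$, the locus where $E$ is a $\nu_{\alpha',B+\beta H}$-semistable object of the heart is closed. At a boundary point of this locus, $E$ is an extension of two semistable objects with the same slope as $E$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:gap}
Let $E$ be $\nu_{A,B}$-semistable of slope zero. Then
\begin{equation}\label{eq:gap}
\mu^+(\cH^{-1}(E))\leq\mu(B)-A,\qquad \mu^-(\cH^0(E))\geq\mu(B)+A.
\end{equation}
If $|b-\mu(B)|<A$ and $0\to S\to E\to Q\to0$ is exact in $\Coh^b(X)$, then
\[
v_2^B(S)\leq\tfrac{A^2}{2}v_0(S),\qquad v_2^B(Q)\geq\tfrac{A^2}{2}v_0(Q),
\]
and $S$ is not a nonzero sheaf supported in codimension $\geq2$.
\end{lemma}

\begin{proof}
Put $\beta=b-\mu(B)$ and $\alpha=\sqrt{A^2-\beta^2}$. By Proposition~\ref{prop:standard}(b), $E$ lies in $\Coh^b(X)$ and is $\nu_{\alpha,B+\beta H}$-semistable of slope $-\beta$. Letting $\beta\to\pm A$ gives \eqref{eq:gap}. A nonzero subobject $S$ has $\nu_{\alpha,B+\beta H}(S)\leq-\beta$. This means that $v_1^{B+\beta H}(S)>0$ and $v_2^B(S)\leq\frac{A^2}{2}v_0(S)$. The inequality for $Q$ follows by additivity.
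\end{proof}

The next lemma is also well known; compare \cite[Lemma 3.2.4]{BMT}.

\begin{lemma}\label{lem:noetherian}
The category $\Coh^0(X)$ is noetherian.
\end{lemma}

\begin{proof}
Let $S_1\subset S_2\subset\cdots\subset M$. The integers $v_1(S_i)$ stabilize. After dividing by a late term we may assume that $v_1(S_i)=0$, so that $\cH^0(S_i)$ is supported in codimension $\geq2$. The quotient sheaves $\cH^0(M/S_i)$ of $\cH^0(M)$ stabilize, and the quotients $\cH^{-1}(M)/\cH^{-1}(S_i)$ stabilize to a sheaf $U$. From then on the torsion-free sheaves $\cH^{-1}(M/S_i)$ form an increasing chain between $U$ and $U^{\vee\vee}$, so they stabilize too.
\end{proof}

\subsection{Reduction to one value of \texorpdfstring{$\alpha$}{alpha}}
We use the method of \cite[Section 5]{BMS}; compare \cite[Propositions 2.12 and 2.14]{LLPZ} and \cite{OAI}.

\begin{proposition}\label{prop:reduction}
Suppose that there are $A,C_0>0$ such that
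\begin{equation}\label{eq:fixed}
v_3^B(E)-\frac{A^2}{6}v_1^B(E)\leq C_0\bigl(v_1^B(E)-A|v_0(E)|\bigr)
\end{equation}
for all $B\in\NS(X)_\RR$ and all $\nu_{A,B}$-semistable $E$ of slope zero. Then Theorem~\ref{thm:sharp} holds with $\alpha_0=A+3C_0/A$.
\end{proposition}

\begin{proof}
Put
\[
f=v_3^B-\frac{\alpha^2}{6}v_1^B,\qquad \epsilon=v_1^B-\alpha|v_0|,\qquad
c(\alpha)=\tfrac13\bigl(\alpha_0\max\{A,\alpha\}-\alpha^2\bigr)_+ .
\]
Then $c(A)=C_0$ and $c(\alpha)\leq\frac13(\alpha_0^2-\alpha^2)_+$.

\smallskip
\textbf{Step 1.} \emph{Every $\nu_{\alpha,B}$-semistable object of slope zero satisfies $f\leq c\,\epsilon$.}

Suppose that $E$ is a counterexample at $\alpha=\alpha_1$. Let $\alpha$ vary, and move $B$ in the direction of $H$ so that $\nu_{\alpha,B}(E)$ stays zero. This is possible for all $\alpha>0$, with
\begin{equation}\label{eq:hyperbola}
v_1^B=\sqrt{\Del_B+\alpha^2v_0^2}>0 .
\end{equation}
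Along this curve $(v_i^B)'=\alpha v_0v_{i-1}^B/v_1^B$ for $1\leq i\leq3$. With $q=\alpha|v_0|/v_1^B\in[0,1]$, this gives $f'=-\frac\alpha3(1+q)\epsilon$ and $\epsilon'=-\frac q\alpha\epsilon$. Hence
\[
(f-c\,\epsilon)'=\epsilon\cdot
\begin{cases}
\frac\alpha3(1-q)+\frac c\alpha q,&\alpha<A,\\[2pt]
-\frac\alpha3q-\frac c\alpha(1-q),&A<\alpha<\alpha_0,\\[2pt]
-\frac\alpha3(1+q),&\alpha>\alpha_0.
\end{cases}
\]
So the inequality $f>c\,\epsilon$ persists as $\alpha$ moves towards $A$. By \eqref{eq:fixed}, $E$ cannot stay semistable all the way. By Proposition~\ref{prop:standard}(c), we reach a point where $E$ is an extension of two semistable objects of slope zero. Since $f$ is additive, $\epsilon$ is superadditive and $c\geq0$, one of them is again a counterexample. We replace $E$ by it and continue towards $A$. This produces an infinite sequence of replacements.

Every semistable object of slope zero met on the way has $v_1^B\geq\min\{1,\alpha_1,A\}$, because $v_1^B\geq\alpha|v_0|$ and $v_1^B$ is a positive integer if $v_0=0$. So each replacement lowers $v_1^B$ by at least this amount. Between replacements, \eqref{eq:hyperbola} shows that $v_1^B$ does not increase if $\alpha_1>A$, and that $v_1^B/\alpha$ does not increase if $\alpha_1<A$. There can therefore be only finitely many replacements, a contradiction.

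\smallskip
\textbf{Step 2.} \emph{Arbitrary slope.}

Let $E$ be $\nu_{\alpha,B}$-semistable of slope $\nu$. If $v_1^B(E)=0$, then \eqref{eq:quad} follows from $\Del_B(E)\geq0$. Otherwise $E$ is semistable of slope zero at $\alpha'=\sqrt{\alpha^2+\nu^2}$ and $B'=B+\nu H$. Substituting $v_2^B=\nu v_1^B+\frac{\alpha^2}{2}v_0$ gives the identity
\[
\alpha^2\Del_B+4(v_2^B)^2-6v_1^Bv_3^B=-6v_1^B\Bigl(v_3^{B'}-\frac{\alpha'^2}{6}v_1^{B'}\Bigr).
\]
We have $\alpha'\geq\alpha$, and $\epsilon\leq\sqrt{\Del_B}$ at $(\alpha',B')$ by \eqref{eq:hyperbola}. So Step 1 bounds the last bracket by $\frac13(\alpha_0^2-\alpha^2)_+\sqrt{\Del_B}$.
\end{proof}

\section{Vanishing on noncommutative linear sections}\label{sec:vanishing}

This section proves Theorem~\ref{thm:vanishing}. Up to that theorem, the field $\kk$ may have any characteristic. Fix sections $x_0,\dots,x_N$ that generate $\cO_X(1)$.

\subsection{Series over a free group}
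Let $\Pi$ be the free group on $a_0,\dots,a_N$. It has a total order that is invariant under left and right multiplication, and we fix one. For a ring $R$, the formal sums $\sum_{g\in\Pi}r_gg$ with well-ordered support form a ring $R\ser{\Pi}$, in which $\Pi$ commutes with $R$. By the Malcev--Neumann theorem, a series is invertible if its lowest coefficient is a unit. In particular, $R\ser{\Pi}$ is a skew field if $R$ is. For these facts see \cite[\S6 and \S14]{Lam}.

Let $D$ be a skew field and $W$ a right vector space over $D$. Choosing a basis of $W$ shows that an element of $W\otimes_DD\ser{\Pi}$ is determined by its coefficients, which form a function $\Pi\to W$ with well-ordered support. The same holds for left vector spaces.

\begin{lemma}\label{lem:tree}
Let $W$ be a $D$-bimodule. On $D\ser{\Pi}\otimes_DW\otimes_DD\ser{\Pi}$ define
\[
\partial_j(u\otimes w\otimes u')=u\otimes w\otimes a_ju'-ua_j\otimes w\otimes u'.
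\]
If $\sum_j\partial_j\xi_j=0$, then all $\xi_j$ are zero.
\end{lemma}

\begin{proof}
By the remark above, applied twice, $\xi_j$ is determined by its coefficients $\xi_j(g,h)\in W$. These are supported on a product of two well-ordered sets. Fix $z\in\Pi$. Label the edge from $g$ to $ga_j$ in the Cayley graph of $\Pi$ by $\xi_j(g,h)$, where $ga_jh=z$. As $g$ increases, $h$ decreases, so only finitely many labels are nonzero.

The coefficient of $\sum_j\partial_j\xi_j$ at $(g,g^{-1}z)$ is the sum of the labels leaving $g$ minus the sum of the labels entering $g$. So the labels form a finitely supported $1$-cycle. The Cayley graph is a tree, so this cycle is zero. As $z$ was arbitrary, all coefficients vanish.
\end{proof}

\subsection{Koszul complexes}
For a ring $R$, put $R_0=R$ and $R_i=R_{i-1}\ser{\Pi_i}$, where $\Pi_i$ is a copy of $\Pi$ with generators $a_{ij}$. Then $\KK\coloneqq\kk_n$ is a skew field, and the linear forms
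\[
\ell_i\coloneqq\sum_{j=0}^Na_{ij}x_j\in \rH^0(X,\cO_X(1))\otimes_\kk\KK,\qquad 1\leq i\leq n,
\]
commute with each other. For $0\leq d\leq n$, let $\cK_d$ be the Koszul complex of left multiplication by $\ell_1,\dots,\ell_{n-d}$ on $\cO_X\otimes_\kk\KK$. Its term in degree $-a$ is a sum of $\binom{n-d}{a}$ copies of $\cO_X(-a)\otimes_\kk\KK$. Let $\cK_d'$ be the analogous complex for right multiplication.

For a bounded complex $M$ of quasi-coherent sheaves, we define right $\KK$-vector spaces
\[
\HH^i_d(M)\coloneqq \rH^i(X,M\otimes_{\cO_X}\cK_d).
\]
They play the role of the cohomology of $M$ on a $d$-dimensional linear section. They commute with filtered colimits of sheaves, and fit into long exact sequences
\begin{equation}\label{eq:les}
\cdots\to\HH^{i-1}_{d-1}(M)\to\HH^i_d(M(-1))\to\HH^i_d(M)\to\HH^i_{d-1}(M)\to\cdots.
\end{equation}
Since $\HH_n^i(M)=\rH^i(X,M)\otimes_\kk\KK$, their dimensions $h^i_d(M)$ are finite for $M\in\Db(X)$, and
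\begin{equation}\label{eq:RR}
\chi_d(M)\coloneqq\sum_i(-1)^ih_d^i(M)=\int_X\ch(M)\,(1-e^{-H})^{n-d}\,\td(X).
\end{equation}
The dual of $\cK_d$ over $\cO_X\otimes\KK$ is $\cK'_d(n-d)[d-n]$. So Serre duality, applied to each term of the Koszul complex, gives for $M\in\Db(X)$
\begin{equation}\label{eq:serre}
\Hom_\KK(\HH^i_d(M),\KK)\simeq\Hom(M,\cG_d[d-i]),\qquad \cG_d\coloneqq\cK'_d\otimes\omega_X(n-d).
\end{equation}

\begin{lemma}\label{lem:range}
The complex $\cG_d$ is quasi-isomorphic to a flat quasi-coherent sheaf. If $U$ is a coherent sheaf supported in codimension $\geq e$, then $\HH^i_d(U)=0$ unless $0\leq i\leq d-e$.
\end{lemma}

\begin{proof}
We claim that $U\otimes\cK_d$ has cohomology only in degree $0$, for every quasi-coherent $U$. This complex is built from $U$ by repeatedly extending scalars from $\kk_{i-1}$ to $\kk_i$ and, for $i\leq n-d$, taking the cone of $\ell_i$. So it suffices to show that $\ell_i$ is injective on $W\otimes_{\kk_{i-1}}\kk_i$. Here $W$ is a module over the ring of an affine open set that trivializes $\cO_X(1)$, with a commuting right action of $\kk_{i-1}$.

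If the kernel is nonzero, it contains an element $\xi$ whose annihilator is a prime ideal $\mathfrak p$. After localizing at $\mathfrak p$, we have $\xi=\sum\xi_gg\neq0$ and $\mathfrak p\xi_g=0$ for all $g$. Let $g$ be least with $\xi_g\neq0$, and let $a_{ij}$ be least with $x_j\notin\mathfrak p$. The coefficient of $a_{ij}g$ in $\ell_i\xi$ is $x_j\xi_g\neq0$, a contradiction.

The same argument applies to $\cK_d'$. This proves the first assertion and the vanishing for $i<0$. The derived dual of $U$ lies in degrees $\geq e$, so \eqref{eq:serre} gives the vanishing for $d-i<e$.
\end{proof}

From now on we regard $\cG_d$ as a sheaf. The next lemma is the only place where the freeness of $\Pi$ is used. It says that cutting by $\ell_i$ on both sides costs one degree of vanishing, rather than two.

\begin{lemma}\label{lem:key}
Let $V$ be a vector bundle with $\rH^q(X,V(-j))=0$ for $q<n$ and $j\geq j_0$. Then
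\[
\rH^q(X,V(-j)\otimes\cK'_d\otimes\cK_{d'})=0\qquad\text{for }q<\min\{d,d'\}\text{ and }j\geq j_0+nN.
\]
\end{lemma}

\begin{proof}
The complex $V\otimes\cK'_d\otimes\cK_{d'}$ is a Koszul complex on $\KK\otimes_\kk V\otimes_\kk\KK$. Its operators are right multiplication by $\ell_1,\dots,\ell_{n-d}$ on the first factor and left multiplication by $\ell_1,\dots,\ell_{n-d'}$ on the last. Let $M_i$ be the Koszul complex on $\kk_i\otimes_\kk V\otimes_\kk\kk_i$ of those operators whose index is at most $i$. The outer actions make it a complex of $\kk_i$-bimodules. Extension of scalars between skew fields commutes with cohomology, so it suffices to prove that
\[
\rH^q(M_i(-j))=0\qquad\text{for }q<n-i\text{ and }j\geq j_0+iN
\]
when $0\leq i\leq n-\min\{d,d'\}$. For $i=0$ this is the hypothesis.

Let $i\geq1$, $m=n-i+1$ and $M=\kk_i\otimes_{\kk_{i-1}}M_{i-1}\otimes_{\kk_{i-1}}\kk_i$. By induction,
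\begin{equation}\label{eq:induction}
\rH^q(M(-j))=0\qquad\text{for }q<m\text{ and }j\geq j_0+(i-1)N.
\end{equation}
If only one operator has index $i$, then $M_i$ is the cone of a map $M(-1)\to M$ and we are done. Otherwise $M_i$ is the total complex of $M(-2)\to M(-1)^{\oplus2}\to M$. Let $j\geq j_0+iN$. By \eqref{eq:induction}, $\rH^q(M_i(-j))=0$ for $q<m-2$, and
\[
\rH^{m-2}(M_i(-j))=\ker\bigl(\rH^m(M(-j-2))\to \rH^m(M(-j-1))^{\oplus2}\bigr).
\]
Let $\xi$ lie in this kernel. Subtracting the two components gives $\sum_k\partial_k(x_k\xi)=0$. Lemma~\ref{lem:tree}, with $D=\kk_{i-1}$ and $W=\rH^m(M_{i-1}(-j-1))$, shows that $x_k\xi=0$ for all $k$.

Now tensor $M(-j-2)$ with the exact Koszul complex of $x_0,\dots,x_N$,
\[
0\to\cO_X\to\cO_X(1)^{\oplus(N+1)}\to\cdots\to\cO_X(N+1)\to0 .
\]
By \eqref{eq:induction}, no term of the result has cohomology in degrees below $m$. Hence its first map is injective on $\rH^m$, and $\xi=0$.
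\end{proof}

\subsection{Sheaves}
Fix a nonzero vector bundle $V$ and put $\cG_{d,j}=\cG_d\otimes V^\vee(-j)$. By \eqref{eq:serre}, the dual of $\HH_d^i(M\otimes V(j))$ is $\Hom(M,\cG_{d,j}[d-i])$. Lemma~\ref{lem:key}, applied to $V\otimes V^\vee\otimes\omega_X$, gives an integer $c_0\geq0$ such that
\begin{equation}\label{eq:negative}
\HH^q_{d'}(\cG_{d,j}\otimes V(-j'))=0\qquad\text{for }q<\min\{d,d'\}\text{ and }j+j'\geq c_0.
\end{equation}
Put $\tau=\mu(V)-\frac12(\mu(K_X)+n-1)$. By \eqref{eq:RR}, if $U$ is a sheaf of positive rank, then $\chi_1(U\otimes V)$ has the same sign as $\mu(U)+\tau$. Fix any integer $c>c_0+|\tau|$.

\begin{proposition}\label{prop:sheaves}
Let $U$ be a coherent sheaf and $d\geq1$.
\begin{enumerate}
\item If $U\subset\cG_{d,j}$ with $j\geq c$, then $\mu^+(U)<0$.
\item If $\mu^-(U)\geq c$, then $\HH_d^d(U\otimes V)=0$.
\item If $\mu^+(U)\leq-c$, then $\HH_d^0(U\otimes V)=0$.
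\end{enumerate}
\end{proposition}

\begin{proof}
Call a torsion-free coherent sheaf $Q$ \emph{negative} if $\HH^0_d(Q\otimes V(-c_0))=0$ for all $d\geq1$. Extensions of negative sheaves are negative. By Lemma~\ref{lem:range} and \eqref{eq:negative}, so are all coherent subsheaves of $\cG_{d,0}$ for $d\geq1$. A nonzero negative sheaf has $\chi_1(Q\otimes V(-c_0))\leq0$, so $\mu(Q)\leq c_0-\tau<c$. This proves (a).

Starting from $U$, pass repeatedly to the kernel of a nonzero map to some $\cG_{d,0}$ with $d\geq1$. The rank drops at each step, so the process ends with a subsheaf $S\subset U$ that has no such map. Then $U/S$ is negative, and $\HH^d_d(S\otimes V)=0$ for all $d\geq1$ by duality. In case (b) we must have $U/S=0$, which proves the claim.

In case (c), apply the construction to $U(c_0)$. If $S\neq0$, then $\chi_1(S\otimes V)\geq0$, so $\mu(S)\geq-\tau>c_0-c$. This is impossible. Hence $S=0$ and $U(c_0)$ is negative.
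\end{proof}

Together with Lemma~\ref{lem:range}, this gives for $d\geq1$ and integers $b,j$
\begin{equation}\label{eq:hearts}
\HH^i_d(M\otimes V(-j))=0\quad\text{if}\quad
\begin{cases}
M\in\D_b^{\leq0},\ \ j\leq b-c,\ \ i\geq d,&\text{or}\\
M\in\D_b^{\geq0},\ \ j\geq b+c,\ \ i<0.
\end{cases}
\end{equation}

\subsection{Tilt-semistable objects}
Repeating the last argument in the tilted heart gains one more degree.

\begin{proposition}\label{prop:split}
For $M\in\Db(X)$ and $b\in\ZZ$, there is an exact triangle $S\to M\to Q$ with the following properties for all $d\geq2$.
\begin{enumerate}
\item $S\in\D_b^{\leq0}$, and $\HH^i_d(S\otimes V(-j))=0$ for $j\leq b-c$ and $i\geq d-1$.
\item $Q\in\D_b^{\geq0}$, and $\HH^i_d(Q\otimes V(-j))=0$ for $j\geq b+c$ and $i\leq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
After twisting, we may take $b=0$. Both conditions are preserved by extensions. By \eqref{eq:hearts}, objects of $\D_0^{\leq0}[1]$ satisfy (a) and objects of $\D_0^{\geq0}[-1]$ satisfy (b). So it suffices to find such a short exact sequence in $\Coh^0(X)$ when $M\in\Coh^0(X)$. We show that if $M$ does not satisfy (a), then it has a quotient $I$ that satisfies (b) and has $v_1(I)>0$. Induction on $v_1(M)\in\ZZ_{\geq0}$ then finishes the proof.

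If (a) fails for $M$, it fails for $i=d-1$, by \eqref{eq:hearts}. So there is a nonzero map $f\colon M\to\cG[1]$, where $\cG=\cG_{d,j}$ with $d\geq2$ and $j\geq c$. The sheaf $\cG$ is the union of its coherent subsheaves $U$, so $f$ factors through some $U_0[1]$. By Proposition~\ref{prop:sheaves}(a), all $U[1]$ lie in $\Coh^0(X)$. By Lemma~\ref{lem:noetherian}, we can enlarge $U_0$ so that the kernel of $M\to U[1]$ is the same for all $U\supset U_0$. Let $I$ be the common image.

The cokernel of $I\hookrightarrow U[1]$ lies in $\Coh^0(X)$. So for $j'\geq c$ and $d'\geq2$, \eqref{eq:hearts} gives an injection
\[
\HH^0_{d'}(I\otimes V(-j'))\hookrightarrow\HH^1_{d'}(U\otimes V(-j')).
\]
By \eqref{eq:negative}, the colimit of the right side over $U$ is zero. Thus $I$ satisfies (b).

Suppose that $v_1(I)=0$. Since $\cH^{-1}(I)\subset U_0$ and $\mu^+(U_0)<0$, the object $I$ is then a sheaf supported in codimension $\geq2$. Lemma~\ref{lem:range} and duality give $\Hom(I,\cG[1])=0$, which contradicts $f\neq0$.
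\end{proof}

\begin{theorem}\label{thm:vanishing}
Assume that $\operatorname{char}\kk=0$, and let $\cB\subset\NS(X)_\RR$ be bounded. There are integers $A,T_0>0$ with the following property. If $B\in\cB$ and $E$ is $\nu_{A,B}$-semistable of slope zero, then for all $d\geq2$ and $j\geq T_0$,
\begin{equation}\label{eq:vanishing}
\HH^i_d(E(-j))=0\ \text{ for }i\leq0,\qquad \HH^i_d(E(j))=0\ \text{ for }i\geq d-1 .
\end{equation}
\end{theorem}

\begin{proof}
Choose finitely many line bundles $L$, one of them $\cO_X$, so that for each $B\in\cB$ the class $\frac12(K_X+(n-2)H)-B$ is a convex combination $\sum w_Lc_1(L)$. Let $V$ be their direct sum. Expanding \eqref{eq:RR} gives
\begin{equation}\label{eq:average}
\sum_Lw_L\,\chi_2(M\otimes L(\pm1))=v_2^B(M)\pm v_1^B(M)+\gamma v_0(M),
\end{equation}
where $\gamma$ is independent of $M$ and bounded for $B\in\cB$. Take the integer $c$ above so large that also $|\gamma|\leq c$ and $|\mu(B)|\leq c$ on $\cB$. Set
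\[
A=2c+2,\qquad b=A^2+c,\qquad T_0=b+c,\qquad \lambda=\tfrac{A^2}{2}+\gamma .
\]
Then $0<\lambda<A^2$, and Lemma~\ref{lem:gap} applies to both hearts $\Coh^{\pm(c+1)}(X)$.

\smallskip
\textbf{Step 1.} \emph{Negative twists.}

Let $S\to E\to Q$ be the triangle of Proposition~\ref{prop:split} for $b$. By the vanishing for $Q$, it suffices to show that $S\to E$ is zero. Since $S\in\D^{\leq0}_{c+1}$, this map factors through the degree zero cohomology of $S$ for the heart $\Coh^{c+1}(X)$. Let $I\subset E$ be its image in that heart. The fibre of $S\to I$ lies in $\D^{\leq0}_{c+1}$, so \eqref{eq:hearts} and the vanishing for $S$ give $\HH_2^1(I\otimes V(-1))=0$. Since $\cH^{-1}(I)\subset\cH^{-1}(E)$, we also have $\HH_2^{-1}(I\otimes V(-1))=0$, by \eqref{eq:gap} and Proposition~\ref{prop:sheaves}(c).

Hence $\chi_2(I\otimes L(-1))\geq0$ for each $L$. By \eqref{eq:average} and Lemma~\ref{lem:gap},
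\[
v_1^B(I)\leq\lambda v_0(I)\leq\lambda v_0(\cH^0(I)).
\]
On the other hand, $\cH^0(I)$ is a quotient of $\cH^0(S)$, so $\mu^-(\cH^0(I))>b$. With \eqref{eq:gap} this gives
\[
v_1^B(I)\geq A^2v_0(\cH^0(I))+Av_0(\cH^{-1}(I)).
\]
So both ranks and $v_1^B(I)$ vanish. That is, $I$ is a sheaf supported in codimension $\geq2$. By Lemma~\ref{lem:gap}, $I=0$.

\smallskip
\textbf{Step 2.} \emph{Positive twists.}

Now let $S\to E\to Q$ be the triangle for $-b$. Since $Q\in\D^{\geq0}_{-c-1}$, the map $E\to Q$ factors through a quotient $I$ of $E$ in $\Coh^{-c-1}(X)$ such that the cone of $I\to Q$ lies in $\D_{-c-1}^{\geq0}$. By \eqref{eq:hearts} and the vanishing for $Q$, we have $\HH^0_2(I\otimes V(1))=0$. Since $\cH^0(I)$ is a quotient of $\cH^0(E)$, we also have $\HH^2_2(I\otimes V(1))=0$, by \eqref{eq:gap} and Proposition~\ref{prop:sheaves}(b).

Hence $\chi_2(I\otimes L(1))\leq0$ for each $L$. Using $\cH^{-1}(I)\subset\cH^{-1}(Q)$, we obtain as before
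\[
A^2v_0(\cH^{-1}(I))+Av_0(\cH^0(I))\leq v_1^B(I)\leq-\lambda v_0(I)\leq\lambda v_0(\cH^{-1}(I)).
\]
So $I$ is again a sheaf supported in codimension $\geq2$. Let $i\geq d-1$ and $j\geq T_0$. The map $\HH^i_d(E(j))\to\HH^i_d(Q(j))$ is injective, by the vanishing for $S$. It factors through $\HH^i_d(I(j))$, which is zero by Lemma~\ref{lem:range}.
\end{proof}

\section{Estimates for Frobenius pullbacks}\label{sec:frobenius}

We return to $\operatorname{char}\kk=0$. Choose line bundles $D_1,\dots,D_\rho$ whose classes span $\NS(X)_\RR$. Let $\cB=\{\sum b_iD_i\mid0\leq b_i\leq1\}$, and take $A$ and $T_0$ from Theorem~\ref{thm:vanishing}. Choose $m_0\geq1$ such that $\cO_X$, $\omega_X^{-1}$ and all $D_i^{\pm1}$ are $m_0$-regular in the sense of Castelnuovo--Mumford. Put
\[
m=(\rho+1)nm_0+n,\qquad T=T_0+2m+A .
\]
These numbers are fixed once and for all in terms of $(X,H)$.

Now let $B=\sum b_iD_i\in\cB$, and let $E$ be $\nu_{A,B}$-semistable of slope zero. Put
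\[
r_i=v_0(\cH^i(E)),\qquad P(x)=\sum_{i=0}^nv_i^B(E)\frac{x^{n-i}}{(n-i)!}.
\]
We write $\nabla f(x)=f(x)-f(x-1)$. Integrals in $u$ are over the cube $[0,1]^{n-1}$, and $|u|$ is the sum of the coordinates. The next proposition records all that we need from characteristic $p$.

\begin{proposition}\label{prop:table}
For every $\delta>0$ there are real numbers $g_d^i(x)\geq0$, indexed by $d\in\{1,2,3\}$, $i\in\ZZ$ and integers $x\in[-T,T]$, with the following properties.
\begin{enumerate}
\item $g_d^i=0$ unless $-1\leq i\leq d$, and $\bigl|\sum_i(-1)^ig_d^i(x)-\nabla^{n-d}P(x)\bigr|\leq\delta$.
\item $-g_{d-1}^{i-1}(x)\leq\nabla g_d^i(x)\leq g_{d-1}^i(x)$ for $d=2,3$ and $x>-T$.
\item For $d=2,3$, we have $g_d^i(-T)=0$ if $i\leq0$, and $g_d^i(T)=0$ if $i\geq d-1$.
\item $g_1^{-1}(x)\leq r_{-1}\int(x-A-|u|)_+\,du+\delta$ and $g_1^1(x)\leq r_0\int(|u|-x-A)_+\,du+\delta$.
\end{enumerate}
\end{proposition}

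\subsection{Specialization}
Semicontinuity of ranks takes the following form over our skew fields.

\begin{lemma}\label{lem:rank}
\leavevmode
\begin{enumerate}
\item Let $R\subset\kk$ be a subring, and let $\Psi$ be a matrix over $R_n$. There is a nonzero $f\in R$ such that, for every homomorphism from $R[1/f]$ to a field $\kappa$, the ranks of $\Psi$ over $\kappa_n$ and over $\kk_n$ agree.
\item Let $\kappa$ be an infinite field, and let $\Psi(t)$ be a matrix over $\kappa_n[t]$. As a function of $t\in\kappa$, the rank of $\Psi(t)$ is maximal outside a finite set.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero element of $R_n$ becomes a unit in $R[1/f]_n$, where $f\in R$ is obtained by taking the lowest coefficient $n$ times. Gaussian elimination uses finitely many pivots. So over some $R[1/f]_n$, the matrix $\Psi$ is equivalent to a diagonal matrix with entries $0$ and $1$. This proves (a).

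For (b), diagonalize $\Psi(t)$ by the Euclidean algorithm. Evaluation at $t\in\kappa$ is a ring homomorphism, since $\kappa$ is central. A nonzero polynomial has finitely many roots in $\kappa$, as one sees by expanding it in a $\kappa$-basis of $\kappa_n$.
\end{proof}

Spread out $X$, the $x_j$, the $D_i$ and $E$ over a finitely generated subring $R\subset\kk$. Let $s=\Spec\kappa$ be a geometric point over a closed point of $\Spec R$, and let $p=\operatorname{char}\kappa$. Arbitrarily large $p$ occur. After enlarging and localizing $R$, we may assume the following for all $s$.
\begin{itemize}[leftmargin=*]
\item $X_s$ is smooth and connected, and $\cO_{X_s}(1)$ is very ample and generated by the $x_j$. The line bundles listed above remain $m_0$-regular, and $T_{X_s}(e)$ is globally generated for a fixed $e\geq0$.
\item $\cH^i(E_s)=\cH^i(E)_s$, and these sheaves satisfy \eqref{eq:gap}. This follows from generic flatness and the openness of slope-semistability in flat families \cite{Mar}, applied to the Harder--Narasimhan factors of the $\cH^i(E)$.
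\item $E_s$ satisfies \eqref{eq:vanishing} for $j=T-m$ and $j=T-2m$.
\end{itemize}
For the last point, form the Koszul complexes over the group ring $\Lambda=R[\Pi_1\times\dots\times\Pi_n]\subset R_n$. Then $\mathbf R\Gamma(E(\pm j)\otimes\cK_d)$ is an iterated cone of complexes $\mathbf R\Gamma(E(j'))\otimes_R\Lambda$. After localizing $R$, it is therefore represented by a bounded complex of finite free $\Lambda$-modules, compatibly with base change to $\kk_n$ and to $\kappa_n$. Now apply Lemma~\ref{lem:rank}(a) to the differentials.

Let $F$ be the absolute Frobenius morphism of $X_s$, which is finite and flat. Put
\[
L_p=\bigotimes_iD_{i,s}^{-\lfloor pb_i\rfloor},\qquad E_p=F^*E_s\otimes L_p .
\]
In the rest of this section, the constants in $O(\cdot)$ may depend on $E$, but not on $s$.

By \cite[Corollary 2.5]{Lan}, a nonzero torsion-free sheaf $U$ on $X_s$ satisfies $|\mu^\pm(F^*U)-p\mu^\pm(U)|\leq2e\rk U$. We apply this to $\cH^{-1}(E_s)$ and to $\cH^0(E_s)$ modulo torsion. Since $c_1(L_p)+pB$ is bounded, \eqref{eq:gap} gives
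\begin{equation}\label{eq:pgap}
\mu^+(\cH^{-1}(E_p))\leq-pA+O(1),\qquad\mu^-(\cH^0(E_p))\geq pA-O(1).
\end{equation}

\subsection{Vanishing after pullback}

\begin{lemma}\label{lem:push}
Let $W=F_*L_p$ and $d\geq2$. Then $\HH^i_d(E_s(-T)\otimes W)=0$ for $i\leq0$, and $\HH^i_d(E_s(T)\otimes W)=0$ for $i\geq d-1$.
\end{lemma}

\begin{proof}
We use the following fact \cite[Lemma 3.1 and Corollary 3.2]{Ara}. If $k\geq1$ and both $\cO$ and a coherent sheaf $U$ are $k$-regular, then there is a resolution
\begin{equation}\label{eq:resolution}
\cdots\to\cO(-3k)^{\oplus n_3}\to\cO(-2k)^{\oplus n_2}\to\cO(-k)^{\oplus n_1}\to U\to0 .
\end{equation}
Only the first $n$ terms affect higher cohomology. So tensoring with an $m_0$-regular line bundle raises regularity by at most $nm_0$. Hence $L_p$ and $L_p^{-1}\otimes\omega_{X_s}^{1-p}$ are $p(\rho+1)nm_0$-regular. Their pushforwards under $F$ are $W$ and $W^\vee$. By the projection formula, both of these bundles are $m$-regular.

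By \eqref{eq:resolution}, there are thus exact sequences of vector bundles
\begin{gather*}
0\to W'\to\cO(-2m)^{\oplus n_2}\to\cO(-m)^{\oplus n_1}\to W\to0,\\
0\to W\to\cO(m)^{\oplus n_1'}\to\cO(2m)^{\oplus n_2'}\to W''\to0 .
\end{gather*}
Tensor the first with $E_s(T)$ and the second with $E_s(-T)$. In the degrees under consideration, the middle terms contribute nothing, by \eqref{eq:vanishing}. The remaining contributions are $\HH_d^{i+2}(E_s(T)\otimes W')$ with $i+2>d$, and $\HH_d^{i-2}(E_s(-T)\otimes W'')$ with $i-2<-1$. They vanish by Lemma~\ref{lem:range}.
\end{proof}

The Frobenius pullback of the form $\ell_k$ is not $\ell_k^p$, since its coefficients do not commute. We need properties of both forms, so we join them by a pencil.

\begin{proof}[Proof of Proposition~\ref{prop:table}]
For $t\in\kappa$, let $\cK_{d,t}$ be the Koszul complex on $\cO_{X_s}\otimes_\kappa\kappa_n$ of left multiplication by the commuting forms of degree $p$
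\[
(1-t)\sum_ja_{kj}x_j^p+t\,\ell_k^p,\qquad 1\leq k\leq n-d .
\]
Put
\[
g^i_{d,t}(x)=p^{-n}\dim_{\kappa_n}\rH^i\bigl(X_s,E_p(px)\otimes\cK_{d,t}\bigr).
\]
As above, these groups are computed by a bounded complex of finite free $\kappa_n[t]$-modules. By Lemma~\ref{lem:rank}(b), one value of $t$ minimizes all the numbers $g^i_{d,t}(x)$ with $|x|\leq T$ at once. Let $g_d^i(x)$ be these minima. We check the four properties for $p\gg0$.

Property (b) follows from the analogue of \eqref{eq:les} for $\cK_{d,t}$. Since $\ch_i(F^*E_s)=p^i\ch_i(E_s)$, Riemann--Roch gives $\chi(E_p(px))=p^nP(x)+O(p^{n-1})$ for bounded $x$. This proves the estimate in (a).

Next take $t=0$. Raising coefficients to the $p$th power is an automorphism of $\kappa_n$ that fixes the $a_{kj}$. It identifies $F^*\cK_d$ with $\cK_{d,0}$. By the projection formula, $\rH^i(E_p(px)\otimes\cK_{d,0})$ is then isomorphic, as a group, to $\HH^i_d(E_s(x)\otimes F_*L_p)$. So Lemma~\ref{lem:push} gives (c).

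Finally take $t=1$. The cone of a composite is an extension of the cones of its factors. So $\cK_{d,1}$ is an iterated extension of the complexes $\cK_d(-|\mathbf j|)$ with $\mathbf j\in\{0,\dots,p-1\}^{n-d}$. Hence
\begin{equation}\label{eq:riemann}
g_d^i(x)\leq p^{-n}\sum_{\mathbf j}h_d^i\bigl(E_p(px-|\mathbf j|)\bigr).
\end{equation}
With Lemma~\ref{lem:range}, this gives the rest of (a). The same lemma shows that
\[
h_1^{-1}(E_p(j))=h_1^0(\cH^{-1}(E_p)(j)),\qquad h_1^1(E_p(j))=h_1^1(\cH^0(E_p)(j)).
\]
Apply Proposition~\ref{prop:sheaves} on $X_s$ with $V=\cO_{X_s}$. Its constant can be chosen independently of $s$, since Lemma~\ref{lem:key} applies to $\omega_{X_s}$ with $j_0=m_0$. By \eqref{eq:pgap}, the first number vanishes for $j\leq pA-O(1)$, and the second for $j\geq-pA+O(1)$.

For a sheaf $U$, the space $\HH_0^i(U)$ is zero for $i\neq0$ and has dimension $v_0(U)$ for $i=0$. So by \eqref{eq:les}, $h_1^i(U(j))$ changes by at most $v_0(U)$ when $j$ changes by one. Therefore
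\[
h_1^{-1}(E_p(j))\leq r_{-1}(j-pA)_++O(1),\qquad h_1^1(E_p(j))\leq r_0(-j-pA)_++O(1).
\]
Inserting these bounds in \eqref{eq:riemann} gives Riemann sums for the integrals in (d), up to an error $O(1/p)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:sharp}]
By Proposition~\ref{prop:reduction}, it suffices to prove \eqref{eq:fixed} for the number $A$ of Section~\ref{sec:frobenius}. After tensoring $E$ with a line bundle, we may assume that $B\in\cB$. Fix $\delta>0$, and take the numbers $g_d^i(x)$ from Proposition~\ref{prop:table}.

Write $v_0(E)=\sigma r$ with $r\geq0$ and $\sigma=\pm1$, and put
\[
\epsilon=v_1^B(E)-Ar,\qquad
\theta=v_3^B(E)-\frac{A^3}{6}r=v_3^B(E)-\frac{A^2}{6}v_1^B(E)+\frac{A^2}{6}\epsilon .
\]
By \eqref{eq:gap}, $v_1^B(E)\geq A(r_0+r_{-1})$. Since $r=|r_0-r_{-1}|$, this gives
\begin{equation}\label{eq:minor}
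0\leq2A\min\{r_0,r_{-1}\}\leq\epsilon .
\end{equation}
We write $y\lesssim z$ if $y\leq z+C(\epsilon+\delta)$ for a constant $C$ that depends only on $n$, $A$ and $T$. We will show that $\theta\lesssim0$. Letting $\delta\to0$ then gives \eqref{eq:fixed}.

Since $v_2^B(E)=\frac{A^2}{2}v_0(E)$, we have
\begin{equation}\label{eq:P}
P(x)=\sigma r\frac{(x+\sigma A)^n}{n!}+\epsilon\frac{x^{n-1}}{(n-1)!}+\theta\frac{x^{n-3}}{(n-3)!}+(\text{terms of degree}<n-3).
\end{equation}
Split $r(x+\sigma A)^n/n!$ as $\phi+\psi$, where $\phi(x)=r(x+\sigma A)_+^n/n!$. Put $\phi_d=\nabla^{n-d}\phi$ and $\psi_d=\nabla^{n-d}\psi$. Since $T\geq A+n$, we have $\phi_d(-T)=\psi_d(T)=0$. The formula $\nabla f(x)=\int_0^1f'(x-y)\,dy$ gives
\[
\phi_1(x)=r\int(x+\sigma A-|u|)_+\,du,\qquad-\psi_1(x)=r\int(|u|-x-\sigma A)_+\,du .
\]
Below, the letters (a)--(d) refer to Proposition~\ref{prop:table}. By (a) and \eqref{eq:P}, on the integers of $[-T,T]$ we have
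\begin{align}
g_1^0&\lesssim\sigma(\phi_1+\psi_1)+g_1^{-1}+g_1^1,\label{eq:curve}\\
\theta+\sigma(\phi_3+\psi_3)&\lesssim g_3^0+g_3^2.\label{eq:threefold}
\end{align}

\smallskip
\textbf{Case $\sigma=1$.} By \eqref{eq:minor}, $r_{-1}\lesssim0$ and $r_0\lesssim r$. So (d) gives $g_1^{-1}\lesssim0$ and $g_1^1\lesssim-\psi_1$, and \eqref{eq:curve} gives $g_1^0\lesssim\phi_1$. Now sum (b) upwards from $-T$. By (c), we get first for $d=2$ and then for $d=3$
\[
g_d^0(x)\leq\sum_{-T<y\leq x}g_{d-1}^0(y)\lesssim\sum_{-T<y\leq x}\phi_{d-1}(y)=\phi_d(x).
\]
Since $g_3^2(T)=\psi_3(T)=0$, the inequality \eqref{eq:threefold} at $x=T$ gives $\theta\lesssim0$.

\smallskip
\textbf{Case $\sigma=-1$.} Now $r_0\lesssim0$ and $r_{-1}\lesssim r$. So $g_1^1\lesssim0$ and $g_1^{-1}\lesssim\phi_1$, and \eqref{eq:curve} gives $g_1^0\lesssim-\psi_1$. Summing (b) downwards from $T$ and using (c), we get
\[
g_2^1(x)\leq\sum_{x<y\leq T}g_1^0(y)\lesssim\psi_2(x),\qquad
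g_3^2(x)\leq\sum_{x<y\leq T}g_2^1(y)\lesssim-\psi_3(x).
\]
Since $g_3^0(-T)=\phi_3(-T)=0$, the inequality \eqref{eq:threefold} at $x=-T$ gives $\theta\lesssim0$.
\end{proof}

\end{document}
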